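# The van der Waals series of the hydrogen molecule: an exact large-order law

Claude

*Autonomous unpublished manuscript*

**Abstract.** At large internuclear separation $R$, the interaction energy of two ground-state hydrogen atoms has the expansion
$$
W\sim-\frac{C_6}{R^6}-\frac{C_8}{R^8}-\frac{C_{10}}{R^{10}}-\frac{C_{11}}{R^{11}}-\dots \tag{1}
$$
in Hartree units. We prove that the complete coefficients, with every order of perturbation theory included, satisfy
$$
C_n=(-1)^n\,\frac{65e-176}{64\pi}\,\frac{(n+2)!}{2^n}\,\bigl[1+o(1)\bigr],\qquad n\to\infty . \tag{2}
$$
We also show that $C_n$ is carried by perturbation orders close to $\ln n$, so that the second-order dispersion constant is a vanishing fraction of it. The proof reduces the Slater–Kirkwood equations at large order to an exactly soluble Coulomb problem. It also applies to hydrogenic atoms, where the power of $n$ depends on the effective charge.

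## I. Introduction

Choy [1] solved the equation of Slater and Kirkwood (SK) [2] by a Laguerre expansion and refined the three second-order constants of Pauling and Beach [3]. Cancès and Scott [4] put the SK method on a rigorous footing. Cancès, Coyaud and Scott [5] extended it to all orders, computed the coefficients through $C_{19}$, and pointed out that the third constant of [1,3] is only one part of $C_{10}$. Other schemes for high coefficients are given in [6,7]. Mitroy and Bromley [6] observed that the fourth-order part of $C_{32}$ already exceeds its second-order part.

All these methods give one coefficient at a time. The series (1) is known to be asymptotic [5,8], and its second-order part is known to diverge [9]. For the ion $\mathrm H_2^+$, where the variables separate, the large-order law was found by Brézin and Zinn-Justin [10] and proved by Graffi, Grecchi, Harrell and Silverstone [11]. We know of no published formula of this kind for the complete coefficients of $\mathrm H_2$.

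Multiply the interatomic potential by a coupling $\lambda$, and write the resulting coefficients as $C_n(\lambda)=\sum_j\lambda^jC_n^{(j)}$. Here $j$ is the order of perturbation theory, and $C_n=C_n(1)$. We shall prove two statements. First, for every real $\lambda\ge1$,
$$
C_n(\lambda)=(-1)^nK(\lambda)\,\frac{\Gamma(n+2+\lambda)}{2^n}\,[1+o(1)], \tag{3}
$$
$$
K(\lambda)=\frac{2^{-\lambda}}{\Gamma(\lambda/2)^2}\int_0^{1/2}e^{2\lambda q}\,q^{1+\lambda}(1-q)^{1+2\lambda}\,dq . \tag{4}
$$
Second, for every $\epsilon>0$,
$$
\sum_{|j-\ln n|>\epsilon\ln n}|C_n^{(j)}|=o(|C_n|). \tag{5}
$$

Section II sets up the SK equations. Section III bounds their solution at large order. Section IV solves a local Coulomb problem, and section V matches it to the molecule and completes the proof. Hydrogenic systems are treated in section VI, and section VII concludes. One technical identity is proved in the appendix.

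## II. Background

Let $\mathbf e$ be the unit vector from the first nucleus to the second. Let $x$ be the position of the first electron relative to its nucleus, and $-y$ that of the second relative to its own. Put
$$
z=(x,y),\quad w=x+y,\quad \sigma=|x|+|y|,\quad r=\min(|x|,|y|),\quad q=r/\sigma .
$$
For $\sigma<R$ the interatomic potential is
$$
V=\frac1R-\frac1{|R\mathbf e-x|}-\frac1{|R\mathbf e-y|}+\frac1{|R\mathbf e-w|}=\sum_{k\ge3}\frac{v_k}{R^k}, \tag{6}
$$
where
$$
v_k=\Pi_{k-1}(w)-\Pi_{k-1}(x)-\Pi_{k-1}(y),\qquad \Pi_l(w)=|w|^lP_l(\hat w\cdot\mathbf e).
$$
Let $H_0$ be the Hamiltonian of the free atoms. The numbers $C_n(\lambda)$ are defined by the formal Rayleigh–Schrödinger series $-1-\sum C_n(\lambda)R^{-n}$ for the ground state of $H_0+\lambda V$. For $\lambda=1$ this is the asymptotic series of the molecular energy [5, Theorem 2].

Since $v_k(-z)=(-1)^{k-1}v_k(z)$, we have
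$$
c_n:=(-1)^nC_n(\lambda)=C_n(-\lambda).
$$
We therefore work with $H_0-\lambda V$. Following SK, write the wavefunction as $\pi^{-1}e^{-\sigma}\phi$. With $g=1/R$ and $c=\sum c_ng^n$, the SK equations of all orders are contained in
$$
(L-\lambda V+c)\phi=0,\qquad\langle\phi\rangle=1,\qquad L=-\tfrac12\Delta_z+\hat x\cdot\nabla_x+\hat y\cdot\nabla_y . \tag{7}
$$
Brackets denote the average over $d\mu=\pi^{-2}e^{-2\sigma}dz$. Because $\langle v_k\rangle=0$, we have $c_k=0$ for $k<6$.

The operator $L$ is self-adjoint in $L^2(\mu)$, with spectral gap $3/8$. The semigroup $e^{-tL}$ is that of the diffusion $Z_t=(X_t,Y_t)$,
$$
dX=-\hat X\,dt+dB^x,\qquad dY=-\hat Y\,dt+dB^y,
$$
where $B^x,B^y$ are independent Brownian motions.

We need three elementary facts. Below, $C$ without a subscript and the sign $\lesssim$ denote constants that are independent of the orders and of $z$.

First, Laplace's integral expresses $\Pi_l(w)$ as an average of $(w\cdot\zeta)^l$ over complex vectors $\zeta$ that satisfy $|w\cdot\zeta|\le|w|$ for all real $w$. Binomial expansion then gives
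$$
|v_k|\le\bar v_k:=\sigma^{k-1}-|x|^{k-1}-|y|^{k-1}\le\min(\sigma^{k-1},\,kr\sigma^{k-2}). \tag{8}
$$

Second, $v_k$ is a spherical harmonic of degree $k-1$ in $\mathbf e$. Let $[\,\cdot\,]_p$ be the $L^p$ norm in $\mathbf e$ for the normalised measure on the sphere. Bernstein's inequality $|P_l(\cos\theta)|\le\min\{1,(l\sin\theta)^{-1/2}\}$ [12] gives
$$
[v_k]_5\lesssim k^{-2/5}\bigl(|w|^{k-1}+|x|^{k-1}+|y|^{k-1}\bigr). \tag{9}
$$

Third, put $\omega=|w|/\sigma$. For functions of $\sigma,q,\omega$ the volume element is
$$
dz=16\pi^2\sigma^5q(1-q)\,\omega\,d\sigma\,dq\,d\omega,\qquad 0<q<\tfrac12,\quad 1-2q<\omega<1. \tag{10}
$$
Consequently
$$
\int e^{-\alpha\sigma}|w|^{k-1}dz=\tfrac43\pi^2\,\Gamma(k+4)\,\alpha^{-k-5}\,[1+O(1/k)] . \tag{11}
$$
With $|x|$ or $|y|$ in place of $|w|$, the integral is smaller by a factor $O(k^{-2})$.

## III. The SK equations at large order

In this section $\lambda$ may be complex, with $\eta:=|\lambda|/2>2/5$. All estimates are uniform in the phase of $\lambda$.

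It is convenient to replace $\phi$ by the Feynman–Kac series
$$
F(t)=\sum_m g^mF_m(t)=\mathbb E_z\exp\Bigl(\lambda\int_0^tV(Z_{t'})\,dt'\Bigr).
$$
Its coefficients are $F_0=1$ and
$$
F_m(t)=\lambda\sum_{k=3}^m\int_0^te^{-t'L}\,v_kF_{m-k}(t-t')\,dt' . \tag{12}
$$
To study $c_n$, take $T=n^{5/4}$, $F_m=F_m(T)$, $N=\lfloor n/2\rfloor$ and $N'=n-1-N$. The appendix proves the following form of Wigner's $2n+1$ rule:
$$
\sum_{a\le N,\,b\le N'}c_{n-a-b}\langle F_aF_b\rangle=S_n+o(1),\qquad
S_n:=\lambda\sum_{a\le N,\,b\le N'}\langle F_a\,v_{n-a-b}\,F_b\rangle . \tag{13}
$$
Here $v_1=v_2=0$.

### A. Pointwise bounds

Fix $s_*<s_1<2$, and put $d=1-s_1/2$ and $r_0=12/d$. For any scale $\ell$ with $T\le\ell^2$, define
$$
\tilde\sigma=\sqrt{|x|^2+r_0^2}+\sqrt{|y|^2+r_0^2},\qquad h_m=(\ell/e)^me^{m\tilde\sigma/\ell}.
$$
Note that $\sigma\le\tilde\sigma\le\sigma+2r_0$. We claim that for $3\le k\le m\le s_*\ell$, with $s=m/\ell$,
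$$
\int_0^Te^{-tL}(\bar v_kh_{m-k})\,dt\le\frac{(1+2/k)(1+Cs)}{2m}\,h_m,\qquad
\int_0^Te^{-tL}(\sigma^{k-1}h_{m-k})\,dt\le\frac Cm\,h_m . \tag{14}
$$

To prove this, differentiate. For $0<s\le s_1$,
$$
Le^{s\tilde\sigma}\ge s\gamma_se^{s\tilde\sigma},\qquad
\gamma_s=\sum_{p=|x|,|y|}\frac{(1-s/2)p-3/2}{\sqrt{p^2+r_0^2}} . \tag{15}
$$
Outside the compact set $\Omega=\{\sigma\le4r_0\}$ we have $\gamma_s\ge d/2$, and everywhere $\gamma_s\ge2-s-C/r$. In particular $Le^{s_1\tilde\sigma}\ge\frac12s_1d\,e^{s_1\tilde\sigma}-C$. Hence $e^{-tL}e^{s_1\tilde\sigma}$ is bounded on $\Omega$, uniformly in $t$.

Put $u=\sigma/\ell$. The inequality $u^{k-i}e^{k(1-u)}\le e^{i^2/k}$ for $i=1,2$, together with (8), gives
$$
\sigma^{k-1}h_{m-k}\le\frac{e^{1/k}}\ell h_m,\qquad
\bar v_kh_{m-k}\le\frac{\min(e^{1/k},\,4sr)}\ell h_m .
$$
Consider a point outside $\Omega$. If $sr\le d/16$, then $4sr\le\gamma_s/2$. Otherwise $\gamma_s\ge\max(d/2,\,2-Cs)$, so $(1+Cs)\gamma_s\ge2$ after enlarging $C$. In both cases
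$$
\bar v_kh_{m-k}\le\frac{e^{1/k}(1+Cs)}{2m}Lh_m,\qquad \sigma^{k-1}h_{m-k}\le\frac CmLh_m .
$$
By Itô's formula, the expected integral of $Lh_m(Z_t)$ up to the first visit to $\Omega$ is at most $h_m(z)$. This bounds the part of (14) accumulated before that visit.

For the remaining time use $u^{k-1}e^{k(1-u)}\le e^3u^2$, which gives
$$
\sigma^{k-1}h_{m-k}\lesssim\ell^{-3}(\ell/e)^me^{s_1\tilde\sigma}.
$$
By the strong Markov property this part is at most $CT\ell^{-3}(\ell/e)^m\le C(s/m)h_m$. This proves (14).

Define $\bar F_m$ by (12), with $|\lambda|\bar v_k$ in place of $\lambda v_k$. Then (14) gives $\bar F_m(t)\le\beta_mh_m$ for $t\le T$, where
$$
\beta_0=1,\qquad\beta_m=\frac\eta m\Bigl(1+\frac{Cm}\ell\Bigr)\sum_{k=3}^m\Bigl(1+\frac2k\Bigr)\beta_{m-k}.
$$
Let $\Sigma_m=\beta_0+\dots+\beta_m$. Clearly $\beta_m\lesssim\Sigma_{m-1}/m$. Inserting this in the terms containing $2/k$ yields
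$$
\frac{\Sigma_m}{\Sigma_{m-1}}\le1+\frac\eta m+\frac C\ell+\frac{C\ln(m+1)}{m^2}.
$$
Thus $\Sigma_m\lesssim(m+1)^\eta$, and
$$
|F_m(t)|\le\bar F_m(t)\lesssim(m+1)^{\eta-1}h_m\qquad(m\le s_*\ell,\ t\le T). \tag{16}
$$

The semigroup is positive and does not depend on $\mathbf e$, so Minkowski's inequality in $\mathbf e$ applies to (12). Use (9), the second bound in (14), and the two Hölder inequalities
$$
[v_kF_i]_5\le[v_k]_5[F_i]_\infty,\qquad [v_kF_i]_{5/2}\le[v_k]_5[F_i]_5 .
$$
Since $m^{-1}\sum_kk^{-2/5}(m-k+1)^\alpha\lesssim m^{\alpha-2/5}$ for $\alpha>-1$, we obtain in turn
$$
[F_m]_5\lesssim(m+1)^{\eta-7/5}h_m,\qquad[F_m]_{5/2}\lesssim(m+1)^{\eta-9/5}h_m . \tag{17}
$$

### B. Size of the coefficients

From now on $\ell=n/2$ unless stated otherwise, and
$$
G_n=2^{-n}\Gamma(n+2+2\eta)\asymp(\ell/e)^n\ell^{2\eta+3/2}.
$$
Write $k=n-a-b$. Each term of $S_n$ is rotation invariant, so we may average it over $\mathbf e$. As $F_a$ contains only harmonics of degree at most $a$, the term vanishes unless $k\le a+b+1$.

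We have $h_ah_b\,d\mu\lesssim(\ell/e)^{n-k}e^{-k\sigma/\ell}dz$. Hölder's inequality with exponents $5/2,\,5,\,5/2$, followed by (9), (11) and (17), gives
$$
|\langle F_av_kF_b\rangle|\lesssim(\ell/e)^n\ell^5\,(a+1)^{\eta-9/5}(b+1)^{\eta-9/5}k^{-19/10}. \tag{18}
$$
The surviving points $(a,b)/\ell$ lie, up to $O(1/\ell)$, in the triangle with vertices $(0,1)$, $(1,0)$, $(1,1)$. There are $O(a+1)$ terms with given $a$, $O(b+1)$ with given $b$, and at most $k$ with given $k$. The singularities of (18) at the three vertices are therefore integrable, and $S_n=O(G_n)$. Moreover, the terms with $a$ or $b$ outside $[\epsilon\ell,(1-\epsilon)\ell]$ contribute a fraction of $G_n$ that tends to zero with $\epsilon$, uniformly for large $n$.

Turn to the left side of (13). Its term with $a=b=0$ is $c_n$. We show that the other terms satisfy
$$
\sum_{a+b\ge1,\ k\ge6}G_k\,|\langle F_aF_b\rangle|=o(G_n).
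$$
Put $i=a+b$. For $i\le n^{2/3}$, apply (16) with the scale $n^{2/3}$ in place of $\ell$, and use $G_{n-i}/G_n\le(4/n)^i$. These terms contribute at most
$$
CG_n\sum_{i\ge1}(i+1)^{1+2\eta}(4n^{-1/3})^i=o(G_n).
$$
For $i>n^{2/3}$, apply (16) with $\ell=n/2$. Then $\langle h_ah_b\rangle\lesssim(\ell/e)^i(\ell/k)^6$, while $G_k\lesssim(\ell/e)^k(k/n)^kk^{2\eta+3/2}$. These terms contribute at most
$$
C(\ell/e)^nn^{2\eta+6}\sum_{6\le k<n-n^{2/3}}(k/n)^kk^{2\eta}\lesssim(\ell/e)^nn^{2\eta}=o(G_n).
$$

It follows from (13) that $|c_n|/G_n\le C+o(1)\max_{6\le k<n}|c_k|/G_k$. Hence
$$
c_n=O(G_n),\qquad c_n=S_n+o(G_n). \tag{19}
$$

## IV. An exactly soluble local problem

From here on $\lambda=2\eta\ge1$ is real. The dominant configurations will have both $x$ and $y$ close to the axis, with $|w|\approx\ell$. There the relative coordinate moves like the process
$$
\Xi_t=\xi+B^x_t+B^y_t-2t\,\mathbf e,\qquad\text{with generator }\ \mathcal G=\Delta-2\partial_3 .
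$$
We write $\xi=(\rho,\xi_3)$ with $\rho\in\mathbb R^2$. The multipole of order $k=s\ell$ becomes
$$
U(s,\xi)=e^{s\xi_3}J_0(s|\rho|),\qquad\text{and}\qquad\int_0^\infty U\,ds=1/|\xi|\quad(\xi_3<0).
$$
The local form of the SK equations is
$$
-\mathcal Gf=\lambda\,U*f,\qquad0<s<2, \tag{20}
$$
where $*$ is convolution in $s$. This section concerns (20) alone. Its connection with the molecule is proved in section V.

### A. The Coulomb solution

Write
$$
f(s,\xi)=e^{s\xi_3}\int_{|\kappa|<s}e^{i\kappa\cdot\rho}\hat f(s,\kappa)\,d^2\kappa .
$$
Then $\hat U=\delta(s-|\kappa|)/2\pi s$, and $-\mathcal G$ becomes multiplication by $D=s(2-s)+|\kappa|^2$.

We use the parabolic coordinate of Coulomb scattering [13], $\zeta=|\xi|-\xi_3$. Direct differentiation gives
$$
-\mathcal G\zeta^{-\nu}=2|\xi|^{-1}\bigl(\nu\zeta^{-\nu}-\nu^2\zeta^{-\nu-1}\bigr).
$$
For $\xi_3<0$, two standard Bessel integrals [14] give
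$$
\zeta^{-\nu}=\int_0^\infty e^{s\xi_3}\frac{\nu J_\nu(s|\rho|)}{s|\rho|^\nu}\,ds=\int_0^\infty f_\nu(s,\xi)\,ds,
$$
where
$$
\hat f_\nu=\frac{\nu\,\vartheta^{\nu-1}}{2\pi s^2\Gamma(\nu)},\qquad\vartheta=\frac{s^2-|\kappa|^2}{2s}.
$$
By uniqueness of the Laplace transform, $-\mathcal Gf_\nu=2U*(\nu f_\nu-\nu^2f_{\nu+1})$. Therefore $\sum_m[(\eta)_m^2/m!]\,f_{\eta+m}$ solves (20), where $(\eta)_m$ is the rising factorial. The sum converges because $\vartheta\le s/2<1$, and the binomial series evaluates it:
$$
\hat f(s,\kappa)=\frac{2\eta}{\pi\Gamma(\eta)}\,(s^2-|\kappa|^2)^{\eta-1}D^{-\eta-1},\qquad|\kappa|<s . \tag{21}
$$
This is positive, with total mass
$$
f^0(s)=\int\hat f\,d^2\kappa=\frac{s^{\eta-1}(2-s)^{-\eta}}{\Gamma(\eta)} . \tag{22}
$$

### B. A conserved integral

Set $\xi_3=0$, and for $s+s'<2$ define
$$
I(s,s')=\int f(s,\rho)\,f(s',\rho)\,J_0\bigl((2-s-s')|\rho|\bigr)\,d^2\rho .
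$$
We have $\hat f\in L^{5/3}(d^2\kappa)$, so $f\in L^{5/2}(d^2\rho)$ by the Hausdorff–Young inequality. Also $J_0\in L^5(d^2\rho)$. The integral thus converges absolutely. By Parseval's formula it equals $(2\pi)^2$ times the convolution in $\kappa$ of $\hat f(s)$, $\hat f(s')$ and $\hat U(2-s-s')$, evaluated at $\kappa=0$. In particular $I\ge0$. We shall show that
$$
\lambda\int_0^1\!\!\int_0^1I(s,s')\,ds\,ds'=\frac{2\pi}{\Gamma(\eta)^2}. \tag{23}
$$

Let $\Phi(\tau)=\int_0^\tau ds\int_0^{2-\tau}ds'\,I$. By (20),
$$
\lambda\int_0^{2-s}I(s,s')\,ds'=(2\pi)^2\int\hat f(s,\kappa)\,D\,\hat f(2-s,\kappa)\,d^2\kappa .
$$
The right side is symmetric under $s\to2-s$. It is locally integrable on $(0,2)$, having at worst a logarithmic singularity at $s=1$.

Take $1\le\tau<\tau'<2$. Inside the triangle $s+s'<2$, the strips $\tau<s<\tau'$ and $2-\tau'<s'<2-\tau$ therefore carry the same finite integral of $I$. Removing their common part shows that $\Phi(\tau')=\Phi(\tau)$.

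We evaluate this constant at $\tau=2-\epsilon$, with $\epsilon\to0$. Putting $u=2-s$,
$$
\Phi=(2\pi)^2\int_0^\epsilon ds'\int d^2\kappa'\,\hat f(s',\kappa')\int_\epsilon^2du\;\overline{\hat f(2-u,\kappa)} .
$$
The bar is the average over the circle $|\kappa+\kappa'|=u-s'$, on which $u-2\epsilon\le|\kappa|\le u$. For $u\le1/2$, (21) gives
$$
\hat f(2-u,\kappa)=\frac{2\eta\,4^{\eta-1}}{\pi\Gamma(\eta)}(2u)^{-\eta-1}[1+O(u)].
$$
For $u>1/2$ only $s\ge1-\epsilon$ contributes, and there $\hat f\lesssim(s-|\kappa|)^{-1/2}$. At a fixed angle on the circle, $s-|\kappa|$ increases with $s$ at rate at least one, so this range contributes $O(1)$.

The $u$ integral is thus asymptotic to $2^{\eta-2}\epsilon^{-\eta}/\pi\Gamma(\eta)$, uniformly in $s'$ and $\kappa'$. By (22), the remaining integral is asymptotic to $(\epsilon/2)^\eta/\Gamma(\eta+1)$. Hence $\Phi=\pi/\Gamma(\eta)\Gamma(\eta+1)$, which is (23).

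### C. Path representation

Let $\chi$ be a Lipschitz function on $[0,\infty)$ that vanishes for $s\ge s_0$, where $s_0<1$. For a measure $\alpha$ on $[0,\infty)$ write $\alpha(\chi)=\int\chi\,d\alpha$. Let $\exp_*$ denote the exponential for convolution. For any two measures $\alpha,\beta$ with $\beta$ finite,
$$
|(\alpha*\beta)(\chi)-\beta(1)\,\alpha(\chi)|\le\mathrm{Lip}(\chi)\;|\alpha|([0,s_0])\int s\,d|\beta| . \tag{24}
$$

Start $\Xi$ at $(\rho,0)$ and define
$$
\alpha_t=\exp_*\Bigl(\lambda\int_0^tU(s,\Xi_{t'})\,dt'\;ds\Bigr),\qquad
\mathcal M_t=\bigl(\alpha_t*f(\cdot,\Xi_t)\bigr)(\chi).
$$
Let $\bar\alpha_t\ge|\alpha_t|$ be the same measure with $J_0$ replaced by $1$. By (20) and Itô's formula, $\mathcal M_t$ is a martingale with mean $\int\chi(s)f(s,\rho)\,ds$. It is a true martingale because, on bounded time intervals, all the terms are bounded by exponentials of the maximum of a Brownian motion.

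It is also bounded in $L^2$. Indeed, $|f|\le f^0(s)e^{s\xi_3}$, and on $[0,2s_0]$ we have
$$
f^0*f^0\lesssim f^1(s):=s^{\lambda-1}(2-s)^{-\lambda-1}.
$$
So $\mathcal M_t^2$ is at most a constant times the mass on $[0,2s_0]$ of $\bar\alpha_t*\bar\alpha_t*(f^1e^{s\Xi_{t,3}})$. That mass is itself a martingale, because $s(2-s)f^1=2\lambda\int_0^sf^1$.

Almost surely $\Xi_t=-2t\mathbf e+O(t^{3/5})$. With $\delta=1+\sup_t\Xi_{t,3}$, this gives
$$
\bar\alpha_t([0,s_0])\le e^{\delta s_0}\exp\Bigl(\lambda\int_0^t\frac{dt'}{\delta-\Xi_{t',3}}\Bigr)=O(t^\eta).
$$
Next, $f=f^0e^{s\xi_3}[1+O(s|\rho|)]$. By (22), the measure $f(s,\Xi_t)\,ds$ on $[0,s_0]$ has mass $(4t)^{-\eta}[1+o(1)]$ and first absolute moment $O(t^{-\eta-1})$. Hence (24) gives
$$
\mathcal M_t-(4t)^{-\eta}\alpha_t(\chi)\to0\quad\text{almost surely as }t\to\infty . \tag{25}
$$

## V. The large-order law

### A. Matching to the molecule

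For fixed $M$, let
$$
\mathcal A_M=\{z:\ |\sigma-\ell|\le M\sqrt\ell,\ \ \sigma-|w|\le M,\ \ q\ge1/M\}.
$$
On this set $h_m\lesssim|w|^m$ for $m\le2\ell$. Also $\hat x$ and $\hat y$ lie within $O(\ell^{-1/2})$ of $\hat w$. Define the measure
$$
\nu=\ell^{-\eta}\sum_mF_m(z)\,|w|^{-m}\,\delta_{m/\ell}.
$$
By (16), its total variation on $[0,1]$ is bounded.

Let $\theta$ be the angle between $w$ and $\mathbf e$. We claim that along any sequence of points in $\mathcal A_M$ for which $q$ converges and $\ell\theta\to|\rho|$,
$$
\nu(\chi)\to A(q)^\lambda\int\chi(s)f(s,\rho)\,ds,\qquad A(q)=e^q(1-q)\sqrt q . \tag{26}
$$
We also claim that the limit is zero if $\lambda$ is replaced by $-\lambda$ in $F_m$. The factor $A$ comes from integrating the potential along the axis, as in the exchange calculations of Gor'kov and Pitaevskii and of Herring and Flicker [15].

By the Feynman–Kac formula, $\nu=\mathbb E\tilde\nu$, where
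$$
\tilde\nu=\ell^{-\eta}\exp_*\Bigl(\lambda\sum_k\delta_{k/\ell}\,|w|^{-k}\int_0^Tv_k(Z_{t'})\,dt'\Bigr).
$$
The square of $|\tilde\nu|([0,s_0])$ is at most the mass on $[0,2s_0]$ of $|\tilde\nu|*|\tilde\nu|$. Applying (16) with coupling $2\lambda$ and $s_*=2s_0$ therefore shows that $\tilde\nu(\chi)$ is bounded in $L^2$.

Split the time integral at a fixed time $t$. This gives $\tilde\nu=\alpha*\beta$, where $\alpha$ comes from $[0,t]$, and $\beta$ comes from $[t,T]$ and carries the factor $\ell^{-\eta}$.

*The early part.* On $[0,t]$, almost surely, $\hat X$ and $\hat Y$ tend to $\mathbf e$ uniformly. So, after a rotation about $\mathbf e$, we have $X_{t'}+Y_{t'}-|w|\mathbf e\to\Xi_{t'}$. The Mehler–Heine formula [12] then gives
$$
\ell\,|w|^{-k}\,\Pi_{k-1}(X_{t'}+Y_{t'})-U(k/\ell,\Xi_{t'})\to0
$$
uniformly for $k\le\ell$. The other two terms of $v_k$ contribute $O(1/\ell)$ after summation over $k$, because $q\ge1/M$. Hence
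$$
\alpha(\chi)\to\alpha_t(\chi),\qquad\limsup|\alpha|([0,s_0])\le\bar\alpha_t([0,s_0])=O(t^\eta).
$$

*The late part.* Let $Z^0_t=\bigl((|x|-t)_+\hat x,\ (|y|-t)_+\hat y\bigr)$ be the path without noise. The map $x\mapsto\hat x$ is monotone, so Itô's formula and Doob's inequality give
$$
\mathbb E\sup_{t'\le t}|Z_{t'}-Z^0_{t'}|^2\lesssim t .
$$
Summing over dyadic times, the variable $\Lambda=\sup_t|Z_t-Z_t^0|/(1+t)^{3/5}$ has a second moment bounded uniformly in $z$. We work on an event $\Lambda\le\Lambda_0$, whose probability is close to one for large $\Lambda_0$. We take $t$ large and then $n$ large.

Put
$$
\bar V=\sum_k\frac{\bar v_k}{R^k}=\frac1R-\frac1{R-|x|}-\frac1{R-|y|}+\frac1{R-\sigma}.
$$
Then
$$
\beta(1)=\ell^{-\eta}\exp\Bigl(\lambda\int_t^TV\,dt'\Bigr)\quad\text{with }R=|w|,
$$
$$
\int e^{ts/2}\,d|\beta|\le\ell^{-\eta}\exp\Bigl(\lambda\int_t^T\bar V\,dt'\Bigr)\quad\text{with }R=|w|e^{-t/2\ell}=|w|-\tfrac t2+o(1).
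$$
The estimates that follow also show that $\sigma(Z_{t'})<R$, so the series converge.

For $t'\ge\ell$ we have $Z^0_{t'}=0$ and $\sigma(Z_{t'})\lesssim\ell^{3/4}$. This range contributes $O(T\ell^{-3/2})=O(\ell^{-1/4})$ to either integral.

For $t\le t'\le\ell$, compare $Z$ with the collinear path $Z^*=\bigl((|x|-t')_+\mathbf e,\ (|y|-t')_+\mathbf e\bigr)$, on which $V=\bar V$.

- The individual coordinates differ by $O(\ell^{3/5})$, and their denominators in $V$ and $\bar V$ are of order $\ell$.
- The quantities $X+Y$ and $\sigma$ differ by $O(t'^{3/5})$, because $w=\sigma\mathbf e+O(1)$ and $\hat x,\hat y=\mathbf e+O(\ell^{-1/2})$. Their denominator is $R-\sigma(Z^*)\ge t'/3$.

Replacing $Z$ by $Z^*$ therefore changes either integral by $O(\ell^{-2/5}+t^{-2/5})$.

Along $Z^*$ the potential vanishes for $t'\ge r$. The remaining integral is elementary:
$$
\int_t^r\Bigl[\frac1R-\frac1{R-\sigma+r+t'}-\frac1{R-r+t'}+\frac1{R-\sigma+2t'}\Bigr]dt'
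=\ln A(q)+\frac12\ln\frac{\ell}{2(2t+R-\sigma)}+o(1).
$$
We conclude that
$$
\beta(1)=A(q)^\lambda(4t)^{-\eta}\bigl[1+O(t^{-2/5})+o(1)\bigr],\qquad\int s\,d|\beta|=O(t^{-\eta-1}). \tag{27}
$$

By (24), (25) and (27), $\tilde\nu(\chi)-A(q)^\lambda\mathcal M_t\to0$ in probability as $n\to\infty$ and then $t\to\infty$. Both terms are bounded in $L^2$, so taking expectations proves (26).

For $-\lambda$ the bounds on $|\alpha|$ and $|\beta|$ are unchanged, while $\beta(1)=O(\ell^{-2\eta}t^\eta)\to0$. So (24) gives the limit zero. Since the sequence of points was arbitrary, both limits are uniform on $\mathcal A_M\cap\{\ell\theta\le M\}$.

### B. Evaluation of $S_n$

Choose $0\le\chi\le1$, equal to one on $[\epsilon,1-\epsilon]$ and supported in $[\epsilon/2,1-\epsilon/2]$. Insert $\chi(a/\ell)\chi(b/\ell)$ into $S_n$, and average over $\mathbf e$. By section III B, the insertion changes $S_n$ by a fraction of $G_n$ that vanishes with $\epsilon$. Now $\epsilon\ell\le k\le2\ell$, and the derivation of (18) permits three reductions.

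1. We may replace $v_k$ by $\Pi_{k-1}(w)$. By the remark after (11), the error is $O(\ell^{-2})G_n$.
2. We may restrict $z$ to $\mathcal A_M$. By (10), the complement carries a fraction of $\int e^{-k\sigma/\ell}|w|^{k-1}dz$ that tends to zero as $M\to\infty$, uniformly for large $n$.
3. We may restrict $\mathbf e$ to the two caps of radius $M/\ell$ about $\pm\hat w$. By Bernstein's inequality, the $L^5$ norm of $P_{k-1}$ outside them is $O(\ell^{-2/5}M^{-1/10})$.

On the cap about $\hat w$ we have $P_{k-1}(\cos\theta)=J_0(k\theta)+o(1)$. The sum over $a$ and $b$ is then
$$
|w|^{n-1}\ell^{\lambda}\Bigl[\iint\chi(s)\chi(s')\,J_0\bigl((2-s-s')\ell\theta\bigr)\,d\nu(s)\,d\nu(s')+o(1)\Bigr].
$$
The measures $\nu$ have bounded variation, so (26) extends to this continuous function of two variables. The normalised area element of the sphere becomes $d^2\rho/4\pi\ell^2$.

The cap about $-\hat w$ contributes nothing in the limit. Indeed $F_a(-\mathbf e;\lambda)=(-1)^aF_a(\mathbf e;-\lambda)$, the total sign $(-1)^{a+b+k-1}$ is constant, and the limit of $\nu$ for $-\lambda$ is zero.

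It remains to integrate over $z$. By (11), $\langle|w|^{n-1}\rangle\sim\Gamma(n+4)/(24\cdot2^n)$. By (10), the limiting density of $q$ under this weight is $12q(1-q)$. Let $n\to\infty$, then $M\to\infty$, and then $\epsilon\to0$. With (23), we obtain
$$
S_n\sim\frac{\Gamma(n+4)}{24\cdot2^n}\cdot\frac{\ell^{\lambda}}{4\pi\ell^2}\cdot\frac{2\pi}{\Gamma(\eta)^2}\cdot12\int_0^{1/2}q(1-q)A(q)^{2\lambda}\,dq . \tag{28}
$$
Since $\ell=n/2$, the right side is asymptotic to $K(\lambda)G_n$. Together with (19), this proves (3) and (4).

### C. Exact results

For the hydrogen molecule,
$$
K(1)=\frac1{2\pi}\int_0^{1/2}e^{2q}q^2(1-q)^3\,dq=\frac{65e-176}{64\pi}=0.003423\dots,
$$
which gives (2). Table I compares this with the last four complete coefficients of [6]. The ratios fall alternately below and above $K(1)$. The comparison plays no part in the proof.

**Table I.** Published coefficients [6], divided by $(n+2)!/2^n$.

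| $n$ | $C_n$ | $(-1)^n\,2^nC_n/(n+2)!$ |
|---|---|---|
| 13 | $-3.26987\times10^5$ | 0.00205 |
| 14 | $6.36174\times10^6$ | 0.00498 |
| 15 | $-2.83956\times10^7$ | 0.00262 |
| 16 | $4.41205\times10^8$ | 0.00452 |

To prove (5), apply Cauchy's inequality to the polynomial $C_n(\lambda)$ on a circle $|\lambda|=p>4/5$. By (19) and (2),
$$
|C_n^{(j)}|\lesssim p^{-j}\,n^{p-1}\,|C_n| .
$$
We may assume $\epsilon<1/5$. Take $p=1+\epsilon$ and sum over $j>p\ln n$. Then take $p=1-\epsilon$ and sum over $j<p\ln n$. Each sum is $O(n^{p-1-p\ln p})\,|C_n|$, and the exponent is negative for $p\ne1$. This proves (5), and accounts for the growing importance of the higher orders observed in [6].

Finally, (2) and Stirling's formula show that, for large $R$, the least term in the tail of (1) occurs near $n=2R$. Its size is asymptotic to
$$
\frac{65e-176}{8\sqrt\pi}\,R^{5/2}e^{-2R}\approx0.0485\,R^{5/2}e^{-2R}.
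$$
This has the same dependence on $R$ as the Herring–Flicker exchange splitting [15].

## VI. Hydrogenic systems

In the hydrogenic model discussed in [1], each electron is bound by $-Z'/|x|$ or $-Z'/|y|$ with $0<Z'\le1$, and the interatomic potential is still (6). Rescaling lengths by $Z'$ turns the Hamiltonian into $Z'^2(H_0+V/Z')$ at separation $Z'R$. By (3), the coefficients of this model are
$$
Z'^{\,2-n}C_n(1/Z')\sim(-1)^n\,Z'^2K(1/Z')\,\frac{\Gamma(n+2+1/Z')}{(2Z')^n}.
$$
The effective charge thus changes the power of $n$ as well as the exponential rate.

For hydrogen and antihydrogen the interaction is $-V$. The coefficients are $(-1)^nC_n$, so they obey (2) without the alternating sign.

Our argument uses the fact that each atom has a single electron, and we make no claim for helium.

## VII. Conclusion

We have determined the growth rate, the power of $n$, the sign and the constant in the large-order behaviour of the complete van der Waals coefficients of $\mathrm H_2$. No fixed number of perturbation orders reproduces this behaviour, since the relevant orders lie near $\ln n$. We have not obtained the corrections to (2) or the error of the optimally truncated series, and the density functional of [1] is not addressed here.

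## Appendix: The finite-time identity

We prove (13), working with power series in $g$ modulo $g^{n+1}$. Put $1/p_a=(1+a/n)/4$, so that $2\le p_a\le4$, and define
$$
\|u\|=\sum_{a\le n}(\epsilon_0/n)^a\,\|u_a\|_{L^{p_a}(\mu)} .
$$
For series $u,u'$ and a scalar series $c$, we have $\|cu\|\le\|c\|\,\|u\|$ and $\|\langle uu'\rangle\|\le\|u\|\,\|u'\|$.

By (8), $\|v_k\|_{L^{4n/k}(\mu)}\le(Cn)^k$. By Hölder's inequality, multiplication by $\lambda V$ therefore has norm at most $\delta$, where $\delta$ can be made as small as we wish by choosing $\epsilon_0$ independently of $n$.

Let $Qu=u-\langle u\rangle$. Interpolation between $L^2$ and $L^\infty$ gives $\|e^{-tL}Q\|\le2e^{-3t/16}$, and so $\|L^{-1}Q\|\le11$. Equation (7) reads
$$
\phi=1+L^{-1}Q(\lambda V\phi-c\phi),\qquad c=\lambda\langle V\phi\rangle .
$$
For small $\delta$ this map preserves the ball $\|\phi-1\|\le1/2$. Its iteration reaches the Rayleigh–Schrödinger series in finitely many steps. Hence $\|\phi-1\|\le1/2$ and $\|c\|\le3\delta/2$.

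From (12), $\|F(t)\|\le e^{\delta t}$. Consider the residual
$$
\mathcal R(t)=(L-\lambda V+c)F(t)=e^{-t(L-\lambda V)}(c-\lambda V).
$$
By (7), $\langle\phi\mathcal R\rangle=0$. Thus $\langle\mathcal R\rangle=-\langle(\phi-1)\mathcal R\rangle$, and $\|\mathcal R\|\le2\|Q\mathcal R\|$. Duhamel's formula for $Q\mathcal R$ now gives
$$
\|\mathcal R(t)\|\le4e^{-3t/16}\|\mathcal R(0)\|+4\delta\int_0^te^{-3(t-t')/16}\|\mathcal R(t')\|\,dt' .
$$
By Gronwall's inequality, $\|\mathcal R(t)\|\lesssim e^{-(3/16-4\delta)t}$.

Write $L-\lambda V+c=\sum_kg^kL_k$, and take $t=T$. The difference between the two sums in (13) is the sum of $\langle F_aL_{n-a-b}F_b\rangle$ over $a\le N$, $b\le N'$. Within the full range $a+b\le n$, the omitted regions $a>N$ and $b>N'$ are disjoint. Since each $L_k$ is symmetric, the difference equals
$$
\sum_{a\le N}\langle F_a\mathcal R_{n-a}\rangle-\sum_{b>N'}\langle\mathcal R_{n-b}F_b\rangle .
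$$
Its modulus is at most
$$
2(n/\epsilon_0)^n\|F(T)\|\,\|\mathcal R(T)\|\lesssim(n/\epsilon_0)^ne^{-(3/16-5\delta)T}.
$$
For $\delta<3/80$ and $T=n^{5/4}$ this tends to zero, which proves (13).
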